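\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{{\bf 1}}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\hcap}{hcap}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{Thm}{Theorem}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\title{A short proof of the classification of commuting SLEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dub\'edat classified the pairs of chordal SLEs that can be grown in either order in a half-plane with marked boundary points. We give a short, self-contained proof of his theorem, for all $\kappa,\tilde\kappa>0$ and for any number and order of the marked points. The infinitesimal commutation relation is read from an exact formula for a rectangular increment. The integrability condition is solved by noting that, once denominators are cleared, one side is a polynomial in the first growth point and the other side is a polynomial in the second. Existence comes from a known two-parameter martingale, which we derive in full.
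\end{abstract}

An interface of a critical planar lattice model can be explored step by step, and Schramm-Loewner Evolutions \cite{S0} describe the scaling limit of this exploration. When there are several interfaces, their joint law should not depend on the order in which they are explored. Dub\'edat \cite{Dub} determined all pairs of SLEs with this property, when the drifts are functions of the two growth points and of $n$ other boundary points (the spectators). His theorem, stated in Section 7 of \cite{Dub}, is the equivalence of four conditions: commutation in law, a relation between the generators, a linear system for a partition function, and the existence of certain local martingales. In particular it forces $\tilde\kappa\in\{\kappa,16/\kappa\}$.

The proof in \cite{Dub} has three parts. The relation between the generators is found by expanding two semigroups to second order. This relation leads to a functional equation for an unknown potential. The equation is expanded near the diagonal, integrated to a cocycle on hulls, and solved using a Lie algebra of Loewner vector fields together with Cauchy and Vandermonde determinants. Finally, commutation in law is recovered by cutting the two curves into small pieces and exchanging the pieces one pair at a time.

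A shorter route is known for the third part: one weights two independent SLEs by an explicit martingale with two time parameters. Such weightings are considered by Graham \cite{Gra}. The martingale was used by Zhan to prove reversibility and duality \cite{Zrev,Zdual}, and it is written for general partition functions, in terms of the Brownian loop measure, in \cite{Ddual}. The first two parts have been revisited in \cite{Gra,KP,Zhang,CHW}, and in \cite{KWW} for the radial case. As far as we know, these works follow or quote the second-order expansion, and solve for the potential when every finite marked boundary point is a growth point. The potential is then a function of one variable, and symmetry is enough to find it. We know of no solution of the functional equation for general $n$ other than that of \cite{Dub}.

In this article we replace the first two parts by elementary arguments. Dynkin's formula, applied once in each time variable, gives an exact expression for the mean of a rectangular increment, and the symmetry of the increment is the commutation relation. After a single commutator computation, the functional equation says that a certain function is a polynomial in each of two variables separately. Hence it is a polynomial, and the condition on $\kappa,\tilde\kappa$ and the form of the potential can be read from its values. The two growth points need not be adjacent. For the third part we use the martingale of \cite{Zrev,Zdual,Ddual} and the It\^o calculus of \cite{LSW3}; these ideas are not ours, and the details are included to make the proof complete. No result of \cite{Dub} is assumed. We use only stochastic calculus and standard facts on Loewner chains, which are stated where they are needed.

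Section 1 sets up the notation. The relation between the generators is derived in Section 2 and solved in Section 3. Commuting SLEs are constructed in Section 4, and the theorem is stated and assembled in Section 5.

\section{Introduction and notations}

We refer to \cite{Law} for Loewner's equation. For a hull $K\subset\overline\H$, let $\phi_K:\H\setminus K\to\H$ be the conformal equivalence with $\phi_K(u)=u+\hcap(K)/u+\cdots$ at infinity. On $\R\setminus K$ one has $0<\phi_K'\leq 1$, and $\phi_K'$ decreases when $K$ increases. The quantity $|\phi_K(u)-u|$ is bounded uniformly over hulls contained in a fixed disk.

Fix $n\geq 0$. A configuration is a list $w=(x,y,z)$, $z=(z_1,\dots,z_n)$, of distinct real numbers. We fix an arbitrary order for these $n+2$ points and let $\Omega\subset\R^{n+2}$ be the convex open set of configurations in this order. All functions on $\Omega$ are real and smooth, homogeneity refers to positive dilations, and $\partial_i=\partial_{z_i}$.

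The data are two numbers $\kappa,\tilde\kappa>0$ and two functions $b,\tilde b$ on $\Omega$, translation invariant and homogeneous of degree $-1$. Set
$$r=x-y,\qquad c=\frac 4{r^2},\qquad \alpha=\frac{6-\kappa}{2\kappa},\qquad \lambda=(8-3\kappa)\alpha=\frac 32\Big(\kappa+\frac{16}\kappa\Big)-13,$$
and define $\tilde\alpha,\tilde\lambda$ from $\tilde\kappa$ in the same way. Thus $\lambda=\tilde\lambda$ if and only if $\tilde\kappa\in\{\kappa,16/\kappa\}$. We use the operators
\begin{align*}
\ell_x&=\frac 2{y-x}\partial_y+\sum_i\frac 2{z_i-x}\partial_i,&
{\mc L}_0&=\frac\kappa2\partial_x^2+\ell_x,&
{\mc L}&={\mc L}_0+b\,\partial_x,\\
\ell_y&=\frac 2{x-y}\partial_x+\sum_i\frac 2{z_i-y}\partial_i,&
{\mc M}_0&=\frac{\tilde\kappa}2\partial_y^2+\ell_y,&
{\mc M}&={\mc M}_0+\tilde b\,\partial_y,
\end{align*}
and, for given constants $\Delta_1,\dots,\Delta_n\in\R$,
$${\mc D}={\mc L}_0-\frac{2\tilde\alpha}{r^2}-\sum_i\frac{2\Delta_i}{(x-z_i)^2},\qquad
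\tilde{\mc D}={\mc M}_0-\frac{2\alpha}{r^2}-\sum_i\frac{2\Delta_i}{(y-z_i)^2}.$$
The Leibniz rule gives the following two identities, and their analogues for $y$. If $\psi>0$, $b=\kappa\partial_x\log\psi$, and $p$ is the function such that $({\mc L}_0+p)\psi=0$, then
\begin{equation}\label{doob}
({\mc L}_0+p)(\psi F)=\psi\,{\mc L}F\qquad\text{for all }F.
\end{equation}
If $\chi>0$ depends only on $z$, then
\begin{equation}\label{gauge}
{\mc L}_0(\chi\psi)=\chi\cdot({\mc L}_0+\ell_x\log\chi)\psi .
\end{equation}

An $\SLE_\kappa(b)$ started from $w$ is a Loewner chain $(g_s)$ whose driving process solves $dX_s=\sqrt\kappa\,dB_s+b(W_s)ds$, where $W_s=(X_s,g_s(y),g_s(z))$ and $W_0=w$. By L\'evy's characterization of Brownian motion, a stopped Loewner chain is a stopped $\SLE_\kappa(b)$ if and only if $F(W_s)-\int_0^s{\mc L}F(W_u)du$ is a local martingale for every $F$. The $\SLE_{\tilde\kappa}(\tilde b)$ growing at $y$ is defined symmetrically, with generator ${\mc M}$.

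\section{Commutation of infinitesimal generators}

\subsection{Pairs of Loewner chains}

Fix $w\in\Omega$. Let $D,\tilde D$ be disjoint compact neighbourhoods of $x,y$ in $\overline\H$, each cut off from infinity by a crosscut of $\H$, and containing no $z_i$. Small half-disks are an example. Consider Loewner chains $(K_s)_{s\leq S}$ in $D$ and $(\tilde K_t)_{t\leq T}$ in $\tilde D$, with $\hcap K_s=2s$, $\hcap\tilde K_t=2t$, and with driving functions $U,V$ started from $x,y$. Put
$$g_{s,t}=\phi_{K_s\cup\tilde K_t},\qquad \varphi_{s,t}=g_{s,t}\circ g_{s,0}^{-1},\qquad \tilde\varphi_{s,t}=g_{s,t}\circ g_{0,t}^{-1}.$$
By reflection, $\varphi_{s,t}$ is analytic near $U_s$ and $\tilde\varphi_{s,t}$ is analytic near $V_t$. Define
$$X=\varphi_{s,t}(U_s),\quad a=\varphi_{s,t}'(U_s),\quad Y=\tilde\varphi_{s,t}(V_t),\quad \tilde a=\tilde\varphi_{s,t}'(V_t),\quad W=(X,Y,g_{s,t}(z)).$$
These are continuous functions of $(s,t)$; we write the indices only when needed. Note that $a_{s,0}=\tilde a_{0,t}=1$.

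We use the standard description of the conformal image of a Loewner chain (\cite[Section 5]{LSW3}, \cite[Section 4.6]{Law}). For fixed $t$, the hulls $g_{0,t}(K_s)$ form a Loewner chain with driving function $X_{s,t}$ and capacity $2\int_0^sa_{u,t}^2du$. With the symmetric statement, this reads
\begin{equation}\label{loewner}
\partial_sg_{s,t}=\frac{2a^2}{g_{s,t}-X},\qquad \partial_tg_{s,t}=\frac{2\tilde a^2}{g_{s,t}-Y}.
\end{equation}
In particular $\partial_t\varphi_{s,t}=2\tilde a^2/(\varphi_{s,t}-Y)$ and $\partial_s\tilde\varphi_{s,t}=2a^2/(\tilde\varphi_{s,t}-X)$, so that
\begin{equation}\label{speeds}
\partial_sY=\frac{2a^2}{Y-X},\quad \partial_tX=\frac{2\tilde a^2}{X-Y},\quad
\partial_s\log\tilde a=-\frac{2a^2}{(X-Y)^2},\quad \partial_t\log a=-\frac{2\tilde a^2}{(X-Y)^2}.
\end{equation}

\begin{Lem}\label{bounds}
The times $S,T$ are bounded, $W$ stays in a compact subset of $\Omega$, and $a$, $\tilde a$, $g_{s,t}'(z_i)$ stay in a compact subset of $(0,1]$. The bounds depend only on $w,D,\tilde D$.
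\end{Lem}

\begin{proof}
We have $2S\leq\hcap D$ and $2T\leq\hcap\tilde D$. On $\R\setminus(D\cup\tilde D)$ we have $0<\phi'_{D\cup\tilde D}\leq g_{s,t}'\leq 1$. Two consecutive coordinates of $W$ are separated by the image under $g_{s,t}$ of a fixed interval of this set, so their distance is bounded below. The coordinates are bounded because $g_{s,t}(u)-u$ is. The bounds on $a,\tilde a$ now follow from \eqref{speeds}.
\end{proof}

\subsection{The commutation condition}

Let now $U,V$ be random, and let $({\mc F}_s)$, $(\tilde{\mc F}_t)$ be their respective filtrations, with the usual augmentation.

\begin{Def}\label{def}
An $\SLE(\kappa,b,\tilde\kappa,\tilde b)$ started from $w$ is a random pair of chains as above, for some $D,\tilde D$, where $S$ and $T$ are positive stopping times of ${\mc F}$ and $\tilde{\mc F}$, with the following property. Let $\sigma\leq S$ and $\tau\leq T$ be stopping times of ${\mc F}$ and $\tilde{\mc F}$. Then, given ${\mc F}_\sigma\vee\tilde{\mc F}_\tau$ and after reparametrization by capacity, the chain $g_{\sigma,\tau}(K_{\sigma+s}\setminus K_\sigma)$ is a stopped $\SLE_\kappa(b)$ and the chain $g_{\sigma,\tau}(\tilde K_{\tau+t}\setminus\tilde K_\tau)$ is a stopped $\SLE_{\tilde\kappa}(\tilde b)$, both started from $W_{\sigma,\tau}$. We say that an $\SLE(\kappa,b,\tilde\kappa,\tilde b)$ exists if there is one started from each $w\in\Omega$.
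\end{Def}

This is the notion of \cite{Dub}, for the doubly indexed chain $K_s\cup\tilde K_t$. We have made explicit that the time set contains a rectangle whose sides are stopping times. This is how the definition is used in Sections 3 and 6 of \cite{Dub}, and how it is restated in \cite[Section 3]{Ddual}. The size of the rectangle will not matter: $S$ and $T$ can be arbitrarily small in Proposition \ref{necessity}, while Proposition \ref{existence} allows any $D,\tilde D$.

By \eqref{loewner} and the martingale characterization of Section 1, the property in Definition \ref{def} is equivalent to the following one.

\begin{itemize}
\item[(M)] For every function $F$ on $\Omega$ and all stopping times $\sigma\leq S$ of ${\mc F}$ and $\tau\leq T$ of $\tilde{\mc F}$, the processes
$$F(W_{s\wedge S,\tau})-\int_0^{s\wedge S}a_{u,\tau}^2\,{\mc L}F(W_{u,\tau})\,du,\qquad
F(W_{\sigma,t\wedge T})-\int_0^{t\wedge T}\tilde a_{\sigma,v}^2\,{\mc M}F(W_{\sigma,v})\,dv$$
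are martingales, for $({\mc F}_s\vee\tilde{\mc F}_\tau)_s$ and $({\mc F}_\sigma\vee\tilde{\mc F}_t)_t$ respectively.
\end{itemize}

Indeed, the definition applied at $(0,\tau)$ and $(\sigma,0)$ says, after the time change, that these are local martingales, and they are bounded by Lemma \ref{bounds}. Conversely, (M) gives the property at any $(\sigma,\tau)$ by optional stopping.

\subsection{Rectangular increments}

Assume (M). Fix $F$ and $\eps>0$, and let $\sigma=S\wedge\eps$, $\tau=T\wedge\eps$. We compute the mean of
$$I=F(W_{\sigma,\tau})-F(W_{\sigma,0})-F(W_{0,\tau})+F(W_{0,0}).$$
Put $G={\mc M}F$. The second martingale in (M), taken at $\sigma$ and at $0$, gives
$$\E I=\E\int_0^\tau\big(\tilde a_{\sigma,t}^2\,G(W_{\sigma,t})-G(W_{0,t})\big)dt.$$
Fix $t<\eps$. The event $\{t<T\}$ belongs to $\tilde{\mc F}_{t\wedge T}$. By \eqref{speeds}, $s\mapsto\tilde a^2_{s,t}$ starts from $1$ and has derivative $-c(W)a^2\tilde a^2$. So the first martingale in (M), for the function $G$ and the time $t\wedge T$, gives after integration by parts
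$$\E\Big[\ind_{t<T}\big(\tilde a_{\sigma,t}^2\,G(W_{\sigma,t})-G(W_{0,t})\big)\Big]
=\E\Big[\ind_{t<T}\int_0^\sigma a^2\tilde a^2\,\big(({\mc L}-c)G\big)(W_{s,t})\,ds\Big].$$
Integrate over $t$. Since $I$ is symmetric in the two chains, we get two exact expressions:
$$\E I=\E\int_0^\tau\!\!\int_0^\sigma a^2\tilde a^2\,\big(({\mc L}-c){\mc M}F\big)(W)\,ds\,dt
=\E\int_0^\tau\!\!\int_0^\sigma a^2\tilde a^2\,\big(({\mc M}-c){\mc L}F\big)(W)\,ds\,dt.$$
Divide by $\eps^2$ and let $\eps\to0$. The integrands are bounded and continuous, and almost surely $\sigma=\tau=\eps$ for $\eps$ small enough. By dominated convergence, $({\mc L}-c){\mc M}F=({\mc M}-c){\mc L}F$ at $w$. We have proved:

\begin{Prop}\label{necessity}
If an $\SLE(\kappa,b,\tilde\kappa,\tilde b)$ exists, then $[{\mc L},{\mc M}]=c\,({\mc M}-{\mc L})$ on $\Omega$.
\end{Prop}

\section{Integrability conditions}

For two operators, write ${\mc R}(A,B)=[A,B]-c\,(B-A)$. In this section we assume that ${\mc R}({\mc L},{\mc M})=0$. We denote by $\Omega_z$ the convex open set of pairs $(x,y)$ such that $(x,y,z)\in\Omega$.

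\subsection{Reduction to a functional equation}

The coefficient of $\partial_x\partial_y$ in ${\mc R}({\mc L},{\mc M})$ is $\kappa\partial_x\tilde b-\tilde\kappa\partial_yb$. So the form $\omega=(b/\kappa)dx+(\tilde b/\tilde\kappa)dy$ is closed on each $\Omega_z$, and
\begin{equation}\label{drifts}
b=\kappa\,\partial_x\log\psi,\qquad \tilde b=\tilde\kappa\,\partial_y\log\psi
\end{equation}
for some $\psi>0$. Since $\omega$ is invariant under translations and dilations, we can take $\psi$ translation invariant and homogeneous. For $n\geq2$, integrate $\omega$ from a base point of $\Omega_z$ whose coordinates are fixed affine combinations of the $z_i$. For $n=1$, translate $z_1$ to $0$; a primitive of $\omega$ on the cone $\Omega_0$ changes by an additive constant under each dilation. For $n=0$, $b$ and $\tilde b$ are multiples of $1/r$, and we take a power of $|r|$.

Define functions $h_1,h_2$ by requiring that $\psi$ be annihilated by the operators
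\begin{equation}\label{potentials}
A_1={\mc L}_0-\frac{2\tilde\alpha}{r^2}+h_1,\qquad A_2={\mc M}_0-\frac{2\alpha}{r^2}+h_2.
\end{equation}
Then $h_1,h_2$ are translation invariant and homogeneous of degree $-2$. By \eqref{doob}, ${\mc L}=\psi^{-1}A_1\psi$ and ${\mc M}=\psi^{-1}A_2\psi$, so ${\mc R}(A_1,A_2)=0$.

Let us compute this operator. Direct differentiation gives
$${\mc R}(\ell_x,\ell_y)=-\frac{12}{r^3}(\partial_x+\partial_y),\qquad
[\partial_x^2,\ell_y]+c\,\partial_x^2=\frac4{r^3}\partial_x,\qquad
[\partial_y^2,\ell_x]+c\,\partial_y^2=-\frac4{r^3}\partial_y.$$
(In the first identity, the coefficient of $\partial_i$ is $8/((y-x)(z_i-x)(z_i-y))$ both in $[\ell_x,\ell_y]$ and in $c(\ell_y-\ell_x)$.) As $2\kappa-12=-4\kappa\alpha$, it follows that for any functions $p,q$,
$${\mc R}({\mc L}_0+p,{\mc M}_0+q)=\kappa\Big(\partial_xq-\frac{4\alpha}{r^3}\Big)\partial_x-\tilde\kappa\Big(\partial_yp+\frac{4\tilde\alpha}{r^3}\Big)\partial_y+\big\{({\mc L}_0-c)q-({\mc M}_0-c)p\big\},$$
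where the term in braces is of order zero. Take $p=h_1-2\tilde\alpha/r^2$ and $q=h_2-2\alpha/r^2$. The first-order terms must vanish, which means $\partial_xh_2=\partial_yh_1=0$. So $h_1=h_1(x,z)$ and $h_2=h_2(y,z)$. Since $({\mc L}_0-c)r^{-2}=(3\kappa-8)r^{-4}$, the vanishing of the term in braces reads
\begin{equation}\label{FE}
(\ell_x-c)\,h_2(y,z)+\frac{2\lambda}{r^4}=(\ell_y-c)\,h_1(x,z)+\frac{2\tilde\lambda}{r^4}.
\end{equation}
This is the functional equation of \cite[Section 4]{Dub}.

\subsection{Solution of the functional equation}

We use the following classical remark. If a function $Q$ on a convex open subset of $\R^2$ is a polynomial of degree at most $d$ in each variable when the other is fixed, then $Q$ is a polynomial. Indeed, on a rectangle, Lagrange interpolation at $d+1$ nodes gives $Q(x,y)=\sum_ke_k(x)Q(x_k,y)$ with polynomials $e_k$, and the polynomials obtained on overlapping rectangles coincide.

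Fix $z$ and let $P(u)=\prod_i(u-z_i)$. The point is that $h_2$ does not depend on $x$, so that
\begin{equation}\label{explicit}
(\ell_x-c)h_2=\sum_i\frac{2\,\partial_ih_2}{z_i-x}+\frac{2\,\partial_yh_2}{y-x}-\frac{4h_2}{(x-y)^2}
\end{equation}
is an explicit rational function of $x$, whatever $h_2$ may be. Its expansion as $x\to\infty$ is
$$-\frac2x\Big(\partial_y+\sum_i\partial_i\Big)h_2-\frac2{x^2}\Big(y\partial_y+\sum_iz_i\partial_i+2\Big)h_2+O(x^{-3})=O(x^{-3}),$$
by translation invariance and homogeneity. In the same way, $(\ell_y-c)h_1$ is a rational function of $y$ and is $O(y^{-3})$.

\medskip\noindent{\bf The parameters.} Multiply \eqref{FE} by $r^4P(x)P(y)$. The left side becomes a polynomial in $x$ and the right side a polynomial in $y$, of degree at most $n+1$. So both are equal on $\Omega_z$ to a single polynomial in $(x,y)$. Evaluate this polynomial at $(u,u)$. The left side gives $2\lambda P(u)^2$, for $u$ in the range of $y$. The right side gives $2\tilde\lambda P(u)^2$, for $u$ in the range of $x$. Both ranges are open intervals, so both identities hold for all $u$. Hence $\lambda=\tilde\lambda$.

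\medskip\noindent{\bf The potentials are rational.} Cancel the terms in $r^{-4}$ from \eqref{FE}, and multiply instead by $r^2P(x)P(y)$. The same argument gives
\begin{equation}\label{Q}
(\ell_x-c)h_2=(\ell_y-c)h_1=\frac{Q(x,y)}{(x-y)^2P(x)P(y)},
\end{equation}
where $Q$ is a polynomial of degree at most $n-1$ in each variable ($Q=0$ if $n=0$). Comparing the double poles at $x=y$ in \eqref{explicit} and \eqref{Q}, and symmetrically, we see that $h_1$ and $h_2$ are restrictions of the same rational function
$$h(u)=-\frac{Q(u,u)}{4P(u)^2}=\sum_j\Big(\frac{\mu_j}{(u-z_j)^2}+\frac{\rho_j}{u-z_j}\Big).$$
There is no polynomial part and $\sum_j\rho_j=0$, because $h(u)=O(u^{-2})$. The coefficients $\mu_j,\rho_j$ are smooth in $z$, since they can be recovered from values of $P^2h_1$ by interpolation. By uniqueness of partial fractions they are translation invariant, and $\rho_j$ is homogeneous of degree $-1$. With $h(x),h(y)$ in place of $h_1,h_2$, \eqref{Q} is now an identity between rational functions of $(x,y)$.

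\medskip\noindent{\bf The coefficients.} Let $i\neq j$, and let $J(x,y)$ be the function \eqref{Q} multiplied by $(x-z_i)(y-z_j)$. The last expression in \eqref{Q} shows that $J$ is regular at $(z_i,z_j)$. By \eqref{explicit},
$$J(z_i,y)=-2(y-z_j)\,\partial_ih(y)=-\frac{2\,\partial_i\mu_j}{y-z_j}-2\,\partial_i\rho_j+O(y-z_j).$$
Therefore $\partial_i\mu_j=0$ and $J(z_i,z_j)=-2\partial_i\rho_j$. Setting $y=z_j$ first, in the second expression of \eqref{Q}, gives $J(z_i,z_j)=-2\partial_j\rho_i$ instead.

So $\mu_j$ depends only on $z_j$. Being translation invariant, it is a constant, which we call $-2\Delta_j$. Also $\partial_i\rho_j=\partial_j\rho_i$, and $z$ ranges over a convex set, so $\rho_j=-2\partial_j\log\chi$ for some $\chi(z)>0$. This function is translation invariant because $\sum_j\rho_j=0$, and homogeneous because the $\rho_j$ have degree $-1$. We have obtained
$$h(x)=-\sum_j\frac{2\Delta_j}{(x-z_j)^2}+\ell_x\log\chi,$$
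and likewise for $h(y)$. By \eqref{gauge} and \eqref{potentials}, $\chi\psi$ is annihilated by ${\mc D}$ and $\tilde{\mc D}$. Replacing $\psi$ by $\chi\psi$ does not affect \eqref{drifts}. The outcome of this section is the following.

\begin{Prop}\label{integrability}
If $[{\mc L},{\mc M}]=c\,({\mc M}-{\mc L})$, then $\tilde\kappa\in\{\kappa,16/\kappa\}$, and there are constants $\Delta_1,\dots,\Delta_n$ and a positive, translation invariant, homogeneous function $\psi$ such that \eqref{drifts} holds and ${\mc D}\psi=\tilde{\mc D}\psi=0$.
\end{Prop}

\section{Local commutation}

We turn to the converse. The density used below is the two-parameter martingale of \cite{Zrev,Zdual,Ddual}, written with respect to two independent Brownian motions.

\begin{Prop}\label{existence}
Assume that $\tilde\kappa\in\{\kappa,16/\kappa\}$ and that \eqref{drifts} holds, where $\psi>0$ and ${\mc D}\psi=\tilde{\mc D}\psi=0$ for some constants $\Delta_i$. Then for every $w$ and every $D,\tilde D$ there is an $\SLE(\kappa,b,\tilde\kappa,\tilde b)$ started from $w$, in which $S$ and $T$ are the exit times of $D$ and $\tilde D$.
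\end{Prop}

In the notation of Section 2.1, set
$$m_{s,t}=\int_0^s\!\!\int_0^t\frac{a_{u,v}^2\,\tilde a_{u,v}^2}{(X_{u,v}-Y_{u,v})^4}\,dv\,du,\qquad
\Lambda_{s,t}=a^\alpha\,\tilde a^{\tilde\alpha}\,e^{-2\lambda m_{s,t}}\prod_ig_{s,t}'(z_i)^{\Delta_i}.$$
The proposition rests on one application of It\^o's formula.

\begin{Lem}\label{ito}
Let $U=x+\sqrt\kappa B$, where $B$ is a standard Brownian motion, and fix the path $V$ and the time $t\leq T$. For any function $G$ on $\Omega$, the process
$$\Lambda_{s,t}\,G(W_{s,t})-\int_0^s\Lambda_{u,t}\,a_{u,t}^2\,{\mc D}G(W_{u,t})\,du,\qquad s\leq S,$$
is a local martingale.
\end{Lem}

\begin{proof}
Write $\varphi=\varphi_{s,t}$, and let $\beta=\varphi''/\varphi'$ and $\delta=\varphi'''/\varphi'$, evaluated at $U_s$. By \eqref{loewner} and a Taylor expansion at $u=U_s$,
$$\partial_s\varphi(u)=\frac{2a^2}{\varphi(u)-X}-\frac{2\varphi'(u)}{u-U_s}
=-3a\beta+a\Big(\frac{\beta^2}2-\frac{4\delta}3\Big)(u-U_s)+\cdots.$$
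As in \cite[Section 5]{LSW3}, apply It\^o's formula to $X=\varphi(U_s)$ and $a=\varphi'(U_s)$. Since $\kappa\alpha=3-\kappa/2$,
$$dX=a\,dU-\kappa\alpha\,a\beta\,ds,\qquad
\frac{da}a=\beta\,dU+\Big(\frac{\beta^2}2+\Big(\frac\kappa2-\frac43\Big)\delta\Big)ds.$$
Consequently
$$\frac{d(a^\alpha)}{a^\alpha}=\alpha\beta\,dU-\frac\lambda6\,{\mc S}\varphi(U_s)\,ds,$$
where ${\mc S}\varphi(U_s)=\delta-\frac32\beta^2$ is the Schwarzian derivative.

To evaluate it, recall that $\varphi_{s,0}$ is the identity and that $\partial_t\varphi=\xi\circ\varphi$, with $\xi(u)=2\tilde a^2/(u-Y)$. The chain rule for Schwarzian derivatives gives $\partial_t{\mc S}\varphi=(\xi'''\circ\varphi)\varphi'^2$, which equals $-12a^2\tilde a^2/(X-Y)^4$ at $U_s$. Hence ${\mc S}\varphi(U_s)=-12\,\partial_sm$, and the drift of $a^\alpha$ is cancelled by the factor $e^{-2\lambda m}$. The other factors of $\Lambda$ are differentiable in $s$. By \eqref{loewner} and \eqref{speeds},
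\begin{align*}
\frac{d\Lambda}\Lambda&=\alpha\beta\,dU-a^2\Big(\frac{2\tilde\alpha}{(X-Y)^2}+\sum_i\frac{2\Delta_i}{(X-g_{s,t}(z_i))^2}\Big)ds,\\
dG(W)&=a\,\partial_xG(W)\,(dU-\kappa\alpha\beta\,ds)+a^2\,{\mc L}_0G(W)\,ds.
\end{align*}
In the product $\Lambda G(W)$, the covariation $\Lambda\,\kappa\alpha\beta\,a\,\partial_xG\,ds$ cancels the drift term containing $\beta$. The remaining drift is $\Lambda a^2{\mc D}G(W)\,ds$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{existence}]
Under a measure $\P_0$, let $U=x+\sqrt\kappa B$ and $V=y+\sqrt{\tilde\kappa}\tilde B$, with $B,\tilde B$ independent. Let $S=\sup\{s:K_s\subset D\}$ and $T=\sup\{t:\tilde K_t\subset\tilde D\}$. All processes are stopped at $S$ in the first variable and at $T$ in the second. Put
$$N_{s,t}=\Lambda_{s,t}\,\psi(W_{s,t})/\psi(w).$$
Then $N_{0,0}=1$, and $N$ is bounded above and below by positive constants (Lemma \ref{bounds}). By Lemma \ref{ito} with $G=\psi$, it is a martingale in $s$, given $V$. Since $\lambda=\tilde\lambda$, the definition of $N$ is symmetric in the two chains, so it is also a martingale in $t$, given $U$.

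Define the probability measure $\P=N_{S,T}\,\P_0$, and let $\tau\leq T$ be a stopping time of $\tilde{\mc F}$. Conditioning first on ${\mc F}_\infty\vee\tilde{\mc F}_\tau$ and then on ${\mc F}_s\vee\tilde{\mc F}_\tau$, we find
$$\E_0\big(N_{S,T}\,|\,{\mc F}_s\vee\tilde{\mc F}_\tau\big)=N_{s,\tau}.$$
Now take $G=\psi F$ in Lemma \ref{ito}. By \eqref{doob}, ${\mc D}G=\psi\,{\mc L}F$. Integrating by parts, we see that
$$N_{s,\tau}\Big(F(W_{s,\tau})-\int_0^{s\wedge S}a_{u,\tau}^2\,{\mc L}F(W_{u,\tau})\,du\Big)$$
is a $\P_0$-local martingale. It is bounded, hence a martingale, and $N_{s,\tau}$ is the density of $\P$ on ${\mc F}_s\vee\tilde{\mc F}_\tau$. So the process in parentheses is a $\P$-martingale. This is the first half of (M), and the second half is symmetric.
\end{proof}

Chordal SLE is almost surely generated by a continuous curve (\cite{RS}, and \cite{LSW2} for $\kappa=8$). Since $\P$ is equivalent to $\P_0$, the two chains just constructed have continuous traces, which lie in the disjoint sets $D$ and $\tilde D$.

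\section{Classification of commuting SLEs}

Below, $f$ denotes a non-vanishing function of $z$ which is translation invariant and homogeneous of degree $0$. As in \cite{Dub}, a cocycle is an expression
$$C(\phi,z)=\frac{f(\phi(z))}{f(z)}\prod_{1\leq i<j\leq n+1}\left(\frac{\phi'(z_i)\phi'(z_j)(z_j-z_i)^2}{(\phi(z_j)-\phi(z_i))^2}\right)^{\nu_{ij}}$$
with real constants $\nu_{ij}$ and $z_{n+1}=\infty$. The maps $\phi$ are normalized at infinity, so the factor with $j=n+1$ is $\phi'(z_i)^{\nu_{i,n+1}}$. Conditions (i)--(iv) of the theorem are those of \cite{Dub}, and (v) is the normal form through which the proof passes.

\begin{Thm}[Dub\'edat]
For $\kappa,\tilde\kappa,b,\tilde b$ as in Section 1, the following conditions are equivalent.
\begin{enumerate}
\item An $\SLE(\kappa,b,\tilde\kappa,\tilde b)$ exists.
\item $\displaystyle[{\mc L},{\mc M}]=\frac4{(y-x)^2}({\mc M}-{\mc L})$.
\item $\tilde\kappa\in\{\kappa,16/\kappa\}$, and $b=\kappa\partial_x\psi/\psi$, $\tilde b=\tilde\kappa\partial_y\psi/\psi$ for a non-vanishing $\psi$ satisfying
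$$\Big({\mc L}_0+\frac{1-6/\tilde\kappa}{(x-y)^2}+h(x,z)\Big)\psi=0,\qquad
\Big({\mc M}_0+\frac{1-6/\kappa}{(x-y)^2}+h(y,z)\Big)\psi=0,$$
where, for some constants $\mu_i,\nu_{ij}$ and some $f$,
$$h(x,z)=\sum_i\frac{\mu_i}{(x-z_i)^2}+\sum_{i<j}\frac{\nu_{ij}}{(x-z_i)(x-z_j)}+\ell_x\log|f(z)|.$$
\item $\tilde\kappa\in\{\kappa,16/\kappa\}$, and there are a non-vanishing $\psi$ and a cocycle $C$ with the following property. The processes
$$Z_s=\psi(X_s,g_s(y),g_s(z))\,g_s'(y)^{\tilde\alpha}\,C(g_s,z),\qquad
\tilde Z_t=\psi(\tilde g_t(x),Y_t,\tilde g_t(z))\,\tilde g_t'(x)^{\alpha}\,C(\tilde g_t,z)$$
are local martingales, respectively for chordal $\SLE_\kappa$ from $x$ to $\infty$ (maps $g_s$, driving process $X$) and chordal $\SLE_{\tilde\kappa}$ from $y$ to $\infty$ (maps $\tilde g_t$, driving process $Y$), and the corresponding Girsanov transforms are $\SLE_\kappa(b)$ and $\SLE_{\tilde\kappa}(\tilde b)$.
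\item $\tilde\kappa\in\{\kappa,16/\kappa\}$, and \eqref{drifts} holds for a positive $\psi$ such that ${\mc D}\psi=\tilde{\mc D}\psi=0$, for some constants $\Delta_1,\dots,\Delta_n$.
\end{enumerate}
When they hold, $\psi$ can be chosen translation invariant and homogeneous in (iii), (iv) and (v).
\end{Thm}

\begin{proof}
Propositions \ref{necessity}, \ref{integrability} and \ref{existence} give (i)$\Rightarrow$(ii)$\Rightarrow$(v)$\Rightarrow$(i). It remains to see that (iii) and (iv) are restatements of (v). Since $\Omega$ is connected, we may assume that $\psi$ and $f$ are positive.

Condition (v) is the case $\mu_i=-2\Delta_i$, $\nu_{ij}=0$, $f=1$ of (iii). Conversely, assume (iii) and let $\chi=f\prod_{i<j}|z_i-z_j|^{-\nu_{ij}/2}$. Since $\ell_x\log|z_i-z_j|=-2/((x-z_i)(x-z_j))$, we have
$$h(x,z)=\sum_i\frac{\mu_i}{(x-z_i)^2}+\ell_x\log\chi.$$
By \eqref{gauge}, $\chi\psi$ satisfies (v) with $\Delta_i=-\mu_i/2$.

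For (iv), consider first the cocycle $C(\phi,z)=\prod_i\phi'(z_i)^{\Delta_i}$, for which $\nu_{i,n+1}=\Delta_i$, the other exponents vanish, and $f=1$. Under chordal $\SLE_\kappa$, until a marked point is swallowed, It\^o's formula gives
$$\frac{dZ_s}{Z_s}=\frac{\partial_x\psi}\psi(W_s)\,dX_s+\frac{{\mc D}\psi}\psi(W_s)\,ds.$$
So $Z$ is a local martingale for every starting point if and only if ${\mc D}\psi=0$, and its Girsanov transform then has drift $\kappa\partial_x\log\psi$. The same holds for $\tilde Z$. Thus (iv) with this cocycle is exactly (v). A general cocycle can be written as
$$C(\phi,z)=\frac{\chi(\phi(z))}{\chi(z)}\prod_i\phi'(z_i)^{\Delta_i},\qquad
\chi=f\prod_{i<j\leq n}|z_i-z_j|^{-2\nu_{ij}},$$
where $\Delta_i$ is the sum of the exponents of the pairs containing $i$. Replacing $\psi$ by $\chi\psi$ and $C$ by $\prod_i\phi'(z_i)^{\Delta_i}$ multiplies $Z$ and $\tilde Z$ by the constant $\chi(z)$, and brings us back to the previous case.

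Finally, the function $\psi$ of Proposition \ref{integrability} is translation invariant and homogeneous, and it serves in (iii), (iv) and (v).
\end{proof}

The normal form (v) is unique. If $(\psi,\Delta)$ and $(\hat\psi,\hat\Delta)$ give the same drifts, then $\chi=\hat\psi/\psi$ depends only on $z$, and \eqref{gauge} gives $\ell_x\log\chi=\sum_i2(\hat\Delta_i-\Delta_i)/(x-z_i)^2$. The left side has only simple poles in $x$, so $\hat\Delta=\Delta$ and $\chi$ is constant.

\end{document}
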